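\documentclass[aps,prd,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Optimal solar-system bounds on braneworld geometry and short-distance gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Linearized gravity is studied in 5D BPS braneworlds with any number of bulk scalars and an arbitrary brane potential, without a low energy expansion. We show that every such model lies between two Randall-Sundrum models selected by its Eddington parameter $\gamma$. The ordering holds for the warp factor, for the graviton masses, and for the force between static bodies at every separation, and the resulting bounds are optimal. In particular, the force obeys $(2\gamma-1)F_0\leq F\leq F_0$ at all distances, where $F_0$ is the force of the one-brane Randall-Sundrum model. The Cassini measurement therefore fixes the short-distance force law of the whole class to five parts in $10^5$, in terms of one length. It also places the second brane more than five curvature radii away. Bounds for models with stabilized moduli are derived as well.
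\end{abstract}

\maketitle

\section{Introduction}\label{S1}

A warped extra dimension can reveal itself through gravity in two ways. Its moduli mediate long range scalar forces, which are tested in the solar system, and its Kaluza-Klein (KK) gravitons modify Newton's law at short distances, which is tested in the laboratory \cite{Adel,Murata}. Both effects are well understood in the Randall-Sundrum (RS) models \cite{RS1,RS2,GT,CR}. With scalar fields in the bulk, however, the warp factor $\omega$ is a free function. It is then not obvious how much a single number, such as the Cassini value $\gamma-1=(2.1\pm2.3)\times10^{-5}$ \cite{Cassini}, can say about it.

Palma \cite{Palma} addressed this question for BPS braneworlds with a general brane potential $\sigma(\phi)$, using their low energy effective theory \cite{Brax,PD}. He bounded the bulk average $\langle\alpha^2\rangle$ of $\alpha^2=(\partial_\phi\sigma/\sigma)^2$, its value $\alpha_1^2$ on our brane, and the combination $\omega_2^2\sigma_1/\omega_1^2\sigma_2$ of boundary values. Strong warping was then inferred from a step-like example. That work left open the possibility that $\sigma$, rather than $\omega$, is what changes between the branes. He later computed the short-distance force for exponential $\sigma$ with stabilized moduli, and found that large departures from the RS law need $\alpha^2\sim1$ \cite{Palma2}. For general backgrounds there are mode expansions of the linearized field \cite{TM,MK}, bounds on KK masses in terms of diameters and Cheeger constants \cite{DDMT}, and bounds on the ratio of scalar to graviton masses \cite{BBH,DMQS}. To our knowledge, the force law has not been bounded in terms of $\gamma$.

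Here we obtain the best possible bounds of this kind. Let $\ell$ be the curvature radius set by the tension of our brane, let $\omega_1=1$, and define $\epsilon=3(1-\gamma)/(1+\gamma)$. For $1/2<\gamma<1$, the warp factor at the second brane and the proper distance $L$ to it satisfy
\begin{equation}\label{main1}
\omega_2^2\leq\epsilon,\qquad L\geq\frac{\ell}{2}\ln\frac1\epsilon .
\end{equation}
We also bound $\omega$ and $\sigma$ point by point in the bulk, and each graviton mass. Our main result is that the force between static bodies obeys
\begin{equation}\label{main2}
(2\gamma-1)F_0(r)\leq F(r)\leq F_0(r)\quad\text{for all }r>0 .
\end{equation}
Here $F_0$ is the force in the one-brane RS model with the same Newton's constant and the same ratio $M_{\rm Pl}^2/M_5^3$. The exact lower and upper envelopes of $F$ are given in Eq.~(\ref{sharp}).

The proofs rest on the fact that $\omega^2$ is a concave function of a suitable coordinate. This is a one-dimensional instance of curvature bounds with negative effective dimension \cite{Bobkov,Milman}, which were brought into KK theory in Ref.~\cite{DDMT}. The idea of comparing heat kernels with those of a model space comes from spectral geometry \cite{CY,Berard}. We derive the comparison that we need directly.

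The plan is the following. Section~\ref{S2} introduces the models and establishes the concavity property. Section~\ref{S3} gives the linear response of the brane to matter, and Sec.~\ref{S4} compares the responses of different geometries. Section~\ref{S5} applies the results to observations and extends them to stabilized moduli. We conclude in Sec.~\ref{S6}. Three appendices contain the technical steps.

\section{BPS braneworlds}\label{S2}

We first specify the class of models and describe the geometries that it contains.

\subsection{The model}

We use the normalization of Ref.~\cite{Palma}, but allow any number of scalars $\phi^I$ with a positive definite field-space metric, whose norm is denoted by $|\cdot|$. The fifth dimension is $S^1/\mathbb{Z}_2$, with branes $\Sigma_1$ and $\Sigma_2$ at the fixed points. The action is
\begin{align}
S={}&\frac{1}{2\kappa_5^2}\int\! d^5x\sqrt{-g^{(5)}}\Big[R^{(5)}-\frac34\big(|\partial\phi|^2+U\big)\Big]\nonumber\\
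&-\frac{3}{2\kappa_5^2}\sum_{a}\int_{\Sigma_a}\! d^4x\sqrt{-g}\,\lambda_a+S_{\rm GH}+S_{\rm matter},
\end{align}
where the bulk integral covers the whole circle and $S_{\rm GH}$ is the Gibbons-Hawking term. The BPS conditions are
\begin{equation}\label{BPS}
U=|\partial_\phi\sigma|^2-\sigma^2,\qquad\lambda_1=\sigma,\qquad\lambda_2=-\sigma ,
\end{equation}
with $\sigma(\phi)$ any smooth function. The sources live on $\Sigma_1$ and couple only to its induced metric.

\subsection{5D geometry}

The vacuum is $ds^2=dz^2+\omega^2(z)\eta_{\mu\nu}dx^\mu dx^\nu$, with $\Sigma_1$ at $z=0$ and $\omega(0)=1$. Primes will denote $d/dz$. The scalars follow the gradient flow of $\sigma$, and
\begin{equation}\label{flow}
h\equiv-\frac{\omega'}{\omega}=\frac{\sigma}{4},\qquad h'=\frac14|\phi'|^2\geq0 .
\end{equation}
The inequality is the null energy condition \cite{FGPW}. The bulk ends at $z=L$, either on $\Sigma_2$ with $\omega_2=\omega(L)>0$, or at a singularity or horizon with $\omega_2=0$. In the second case $L$ may be infinite.

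Two lengths characterize the vacuum:
\begin{equation}\label{lengths}
\ell_*=2\int_0^L\omega^2dz,\qquad\frac1\ell=h(0)=\frac{\sigma_1}{4}.
\end{equation}
The first is finite by Eq.~(\ref{flow}). It equals $M_{\rm Pl}^2/M_5^3$, and the massless graviton couples with strength $8\pi G_0=\kappa_5^2/\ell_*$. We do not yet assume a sign for $1/\ell$. We define
\begin{equation}\label{epsdef}
\epsilon=1-\ell_*/\ell ,
\end{equation}
and will check in Sec.~\ref{static} that this agrees with the definition in the Introduction.

\subsubsection{A coordinate adapted to the Planck mass}

Label each slice by the fraction of $M_{\rm Pl}^2$ that lies beyond it:
\begin{equation}
y=\frac{2}{\ell_*}\int_z^L\omega^2dz,\qquad u(y)=\omega^2 .
\end{equation}
Our brane is at $y=1$ and the bulk ends at $y=0$. We call $u$ the profile. Since $y'=-2u/\ell_*$ and $u'=-2hu$,
\begin{equation}\label{slope}
\partial_yu=\ell_*h .
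\end{equation}
By Eq.~(\ref{flow}) this slope does not increase with $y$. Hence $u$ is concave, with $u(1)=1$, $\partial_yu(1)=1-\epsilon$ and $u(0)=\omega_2^2$.

\subsubsection{Extremal profiles}

The RS geometries have constant $h$, so their profiles are the straight lines
\begin{equation}
u_c(y)=c+(1-c)y,\qquad c\geq0 .
\end{equation}
They have $\epsilon=\omega_2^2=c$. The case $c=0$ is the one-brane model, $0<c<1$ is the two-brane model seen from its positive tension brane, and $c=1$ is a flat interval. A subscript $c$ on $u$, and on the quantities derived from it in Secs.~\ref{S3} and \ref{S4}, will refer to these geometries at the same $\ell_*$.

A concave function lies above its chord and below its tangents. Therefore $\epsilon\geq0$ and
\begin{equation}\label{sandwich}
u_0\leq u_{\omega_2^2}\leq u\leq u_\epsilon\qquad\text{on }[0,1].
\end{equation}

\subsubsection{Which profiles occur}\label{occur}

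There is no further restriction. Take any smooth $u>0$ with $u(1)=1$ and $\partial_y^2u<0$. Define $z$ by $dz=-\ell_*dy/2u$ and $h$ by Eq.~(\ref{slope}), and set $\phi'=2\sqrt{h'}$ and $\sigma=4h$. Then $\phi$ is monotonic and $\partial_\phi\sigma=4h'/\phi'=\phi'$. Thus $u$ is the vacuum of a two-brane BPS model with one scalar.

Now fix $\epsilon>0$ and take any continuous concave function between $u_0$ and $u_\epsilon$. Its slope is nonincreasing, is at least $1-\epsilon$, and has integral at most one. Approximate this slope in $L^1$ by smooth functions that have negative derivative, integral below one, and the value $1-\epsilon$ at $y=1$. Integrating from $y=1$ shows that the function is a uniform limit of BPS profiles with exactly the given $\epsilon$. This applies in particular to $u_0$.

\section{Gravity on the brane}\label{S3}

We now find the metric induced on $\Sigma_1$ by a weak conserved source $T_{\mu\nu}$ with four-momentum $p$, $p^2>0$. The method is that of Refs.~\cite{GT,TM,MK}. Up to a 4D gauge transformation,
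\begin{equation}
\delta g_{\mu\nu}=\psi_{\mu\nu}+\chi\,\eta_{\mu\nu},
\end{equation}
where $\psi_{\mu\nu}$ is transverse and traceless.

\subsection{Scalar part}

The junction conditions at $\Sigma_1$ set the normal derivative $\partial_n\phi$ equal to the gradient of $\sigma$, and fix the extrinsic curvature:
\begin{equation}\label{junction}
K_{\mu\nu}=-\frac{\sigma}{4}g_{\mu\nu}-\frac{\kappa_5^2}{2}\Big(T_{\mu\nu}-\frac13Tg_{\mu\nu}\Big).
\end{equation}
Following Refs.~\cite{SMS,MW}, we insert them in the Gauss constraint
\begin{equation}\label{gauss}
R^{(4)}=K^2-K_{\mu\nu}K^{\mu\nu}-\frac34\big(|\partial_n\phi|^2-|\nabla\phi|^2-U\big),
\end{equation}
where $\nabla$ acts along the brane. The potential terms cancel by Eq.~(\ref{BPS}), leaving
\begin{equation}
R^{(4)}=-\frac{\kappa_5^2}{4}\sigma T+\frac34|\nabla\phi|^2-\frac{\kappa_5^4}{4}\Big(T_{\mu\nu}T^{\mu\nu}-\frac{T^2}{3}\Big).
\end{equation}
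Only the first term is linear in the source. At that order $R^{(4)}=3p^2\chi$, so
\begin{equation}\label{chi}
\chi=-\frac{\kappa_5^2\,T}{3\ell p^2}.
\end{equation}
This holds at all momenta, and we did not need to solve for the scalar fluctuations in the bulk.

\subsection{Tensor part}

Each transverse traceless component obeys $(\omega^4\psi')'=p^2\omega^2\psi$ in the bulk, whatever the scalar content. In terms of the flux $\Pi=u^3\partial_y\psi$ and of $s=p^2\ell_*^2/4$, this reads $\partial_y\Pi=s\psi$. We therefore consider
\begin{equation}\label{flux}
u^3\partial_y^2\Pi=s\,\Pi,\qquad\Pi(0)=0,\qquad\Pi(1)=1 .
\end{equation}
The condition at $y=1$ is a normalization, and the one at $y=0$ is the junction condition on $\Sigma_2$. If $\omega_2=0$ we keep the same condition, which amounts to moving a second brane to the end of the space (see Appendix~\ref{A1}).

The response of the brane is given by
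\begin{equation}\label{D}
D(s)=\frac{\psi}{\partial_y\psi}\bigg|_{y=1}=\frac{\partial_y\Pi(1)}{s}=\int\frac{d\nu(m)}{s+m^2\ell_*^2/4}.
\end{equation}
The last form is the eigenfunction expansion for the operator $-\partial_yu^3\partial_y$ with zero flux at both ends. The positive measure $\nu$ assigns to each graviton mass the square of its normalized wave function at $y=1$. The zero mode $\psi=1$ has weight one.

Equation~(\ref{junction}) sets $\psi'_{\mu\nu}(0)$ equal to $-\kappa_5^2$ times the transverse traceless part of $T_{\mu\nu}$. Adding Eq.~(\ref{chi}) and dropping pure gauge terms gives
\begin{align}\label{response}
\frac{\delta g_{\mu\nu}}{16\pi G_0}={}&\Big(T_{\mu\nu}-\frac13\eta_{\mu\nu}T\Big)\int\frac{d\nu(m)}{p^2+m^2}\nonumber\\
&-\frac{1-\epsilon}{6p^2}\,\eta_{\mu\nu}T .
\end{align}

\subsection{Static sources}\label{static}

Let $\Delta(r)=\int_{m>0}e^{-mr}d\nu(m)$. For a point mass $M$, Eq.~(\ref{response}) becomes
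\begin{align}
\delta g_{00}&=\frac{2G_0M}{3r}\,[3+\epsilon+4\Delta(r)],\label{g00}\\
\delta g_{ij}&=\frac{2G_0M}{3r}\,[3-\epsilon+2\Delta(r)]\,\delta_{ij}.\label{gij}
\end{align}
Since $\Delta\to0$ at large $r$, Newton's constant and the Eddington parameter are
\begin{equation}\label{gamma}
G_N=G_0\Big(1+\frac\epsilon3\Big),\qquad\gamma=\frac{3-\epsilon}{3+\epsilon}.
\end{equation}
For one scalar this is the value of $\gamma$ found in Ref.~\cite{Palma}, whose coupling $\eta^2$ is our $\epsilon/3$.

To study finite $r$, introduce the heat kernel on the brane,
\begin{equation}\label{heat}
k(t)=\int e^{-m^2\ell_*^2t/4}\,d\nu(m).
\end{equation}
It is continuous, nonincreasing and at least one, and its Laplace transform is $D(s)$. We use the identity
\begin{equation}
\frac{e^{-mr}}{r}=\int_0^\infty\! dt\;\mathcal{K}(r,t)\,e^{-m^2\ell_*^2t/4},
\end{equation}
where $\mathcal{K}=e^{-r^2/\ell_*^2t}/(\sqrt\pi\,\ell_*t^{3/2})$. The attractive force per unit test mass, $F=-\frac12\partial_r\delta g_{00}$, and the function $\Delta$ then take the form
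\begin{align}
F(r)&=G_NM\int_0^\infty\! dt\;\frac{2r\,\mathcal{K}}{\ell_*^2t}\;\frac{4k(t)-1+\epsilon}{3+\epsilon},\label{Frep}\\
1+\Delta(r)&=r\int_0^\infty\! dt\;\mathcal{K}\,k(t).\label{Drep}
\end{align}
Both kernels are strictly positive.

\section{Comparison of braneworlds}\label{S4}

We next transfer the ordering (\ref{sandwich}) from geometries to observables. An inequality between propagators at each momentum would not be enough, because the Fourier transform to position space oscillates. Equation~(\ref{Frep}) shows that an inequality between heat kernels is enough.

\subsection{Ordering of heat kernels}

A function of $s>0$ is completely monotone if $(-\partial_s)^n$ of it is nonnegative for every $n\geq0$. Sums, products and finite pointwise limits of such functions are again completely monotone. By Bernstein's theorem they are exactly the Laplace transforms of positive measures on $[0,\infty)$, and the measure is unique \cite{SSV}.

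Appendix~\ref{A1} shows that $\Pi(y,s)$ is completely monotone in $s$ at each $y$. It also shows that $0<\Pi\leq y$ for $y>0$ and that $\partial_y\Pi$ is bounded in $y$.

Take two profiles $u\leq\tilde u$ with the same $\ell_*$. From Eq.~(\ref{flux}),
\begin{equation}
\partial_y\big(\tilde\Pi\,\partial_y\Pi-\Pi\,\partial_y\tilde\Pi\big)=s\,(u^{-3}-\tilde u^{-3})\,\Pi\tilde\Pi .
\end{equation}
The bracket on the left vanishes as $y\to0$. Integration gives
\begin{equation}\label{key}
D(s)-\tilde D(s)=\int_0^1dy\,(u^{-3}-\tilde u^{-3})\,\Pi\,\tilde\Pi .
\end{equation}
The right side is a superposition, with nonnegative weights, of products of completely monotone functions. It is therefore completely monotone. The left side is the Laplace transform of the continuous function $k-\tilde k$. We conclude that
\begin{equation}\label{order}
u\leq\tilde u\quad\Longrightarrow\quad k(t)\geq\tilde k(t)\ \text{ for all }t>0 .
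\end{equation}
If the two profiles differ, then Eq.~(\ref{key}) is strictly positive and $k-\tilde k$ does not vanish identically.

\subsection{Bounds on the force}

Equations~(\ref{sandwich}) and (\ref{order}) give $k_\epsilon\leq k\leq k_0$. By Eq.~(\ref{Drep}),
\begin{equation}\label{Dbounds}
\Delta_\epsilon(r)\leq\Delta(r)\leq\Delta_0(r).
\end{equation}
Thus, at fixed $\ell_*$, the one-brane RS model has the largest KK correction at every distance. That correction is known \cite{RS2,CR}:
\begin{equation}\label{Delta0}
\Delta_0(r)=\frac{2}{\pi^2}\int_0^\infty\frac{dm}{m}\,\frac{e^{-mr}}{J_1^2(m\ell_*)+Y_1^2(m\ell_*)} .
\end{equation}
It behaves as $\ell_*^2/2r^2$ at large $r$ and as $\ell_*/\pi r$ at small $r$.

Let $F_c$ be the force in the RS geometry $u_c$, with the same $G_N$ and $\ell_*$ as the given model, and let $F_N=G_NM/r^2$. Inserting the bounds on $k$ in Eq.~(\ref{Frep}) and using $3/(3+\epsilon)=(1+\gamma)/2$, we obtain
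\begin{equation}\label{sharp}
F_\epsilon(r)\leq F(r)\leq\frac{1+\gamma}{2}F_0(r)+\frac{1-\gamma}{2}F_N(r).
\end{equation}

Neither side can be improved at any $r$ for given $G_N$, $\ell_*$ and $\gamma$. The lower bound is attained by $u_\epsilon$. By the remark after Eq.~(\ref{order}), equality at a single distance forces $u=u_\epsilon$.

For the upper bound, take BPS profiles with the given $\epsilon$ that converge to $u_0$, as in Sec.~\ref{occur}. Equation~(\ref{key}) at $s=1$ gives
\begin{equation}
\int_0^\infty\! e^{-t}(k_0-k)\,dt\leq\int_0^1(y^{-3}-u^{-3})\,\Pi_0\,dy .
\end{equation}
The flux $\Pi_0$ vanishes faster than any power at $y=0$ [see Eq.~(\ref{Pi0})], so the right side tends to zero by dominated convergence. Hence $k\to k_0$ in $L^1$ on bounded intervals. For $t\geq1$ we have $0\leq k_0-k\leq k_0(1)$, and the kernel in Eq.~(\ref{Frep}) is bounded and integrable. It follows that $F(r)$ tends to the upper bound.

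It remains to estimate the width of the band. Appendix~\ref{A2} shows that
\begin{equation}\label{width}
k_\epsilon(t)\geq(1-\epsilon)\,k_0(t).
\end{equation}
Consequently
\begin{equation}
\frac{4k_\epsilon-1+\epsilon}{3+\epsilon}\geq\frac{3(1-\epsilon)}{3+\epsilon}\cdot\frac{4k_0-1}{3}.
\end{equation}
The first factor on the right is $2\gamma-1$, so $F_\epsilon\geq(2\gamma-1)F_0$. Also $F_N\leq F_0$, because $k_0\geq1$. Together with Eq.~(\ref{sharp}), this proves Eq.~(\ref{main2}). Equivalently,
\begin{equation}\label{band}
0\leq1-\frac{F(r)}{F_0(r)}\leq2(1-\gamma).
\end{equation}
The same appendix shows that the coefficient 2 cannot be lowered.

\subsection{Bounds on the spectrum}

Let $0=m_0<m_1<\dots$ be the graviton masses. The numbers $m_n^2\ell_*^2/4$ are the min-max values of the quotient $\int u^3(\partial_y\psi)^2dy/\int\psi^2dy$. Its numerator increases with $u$, and its denominator does not depend on $u$. Equation~(\ref{sandwich}) then gives
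\begin{equation}\label{masses}
m_n[u_{\omega_2^2}]\leq m_n\leq m_n[u_\epsilon],
\end{equation}
with equality for the RS models. If $\omega_2=0$ and the $n$th discrete level is absent, $m_n$ stands for the threshold of the continuum.

For $0<\epsilon<1$ the upper bound can be made explicit. In the geometry $u_\epsilon$, set $\varrho=\ell/\sqrt u$. For a massive mode, $\varrho^{3/2}\Pi$ is a Dirichlet eigenfunction of $-\partial_\varrho^2+3/(4\varrho^2)$ on $[\ell,\ell/\sqrt\epsilon]$, with eigenvalue $m^2$. Replacing the potential by the larger one $3/[4(\varrho-\ell)^2]$ raises every level and gives
\begin{equation}\label{mexp}
m_n\,\ell\leq j_{1,n}\,\frac{\sqrt\epsilon}{1-\sqrt\epsilon},
\end{equation}
where $j_{1,n}$ is the $n$th positive zero of $J_1$.

\section{Observational constraints}\label{S5}

We now confront these inequalities with data and express them in terms of proper distance.

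\subsection{Solar-system tests}

We assume that $\ell_*$ is far below the solar radius. By Eqs.~(\ref{Dbounds}) and (\ref{Delta0}), $\ell_*<100$~km already makes $\Delta$ negligible for the Cassini measurement, whatever the profile. At two standard deviations that measurement gives
\begin{equation}\label{data}
1-\gamma<2.5\times10^{-5},\qquad\epsilon<3.8\times10^{-5}.
\end{equation}
Reference~\cite{Palma} used the edge of the one standard deviation interval, which corresponds to $\epsilon\lesssim3\times10^{-6}$. We keep the more cautious value (\ref{data}). Since $\epsilon<1$, the tension of $\Sigma_1$ is positive, and $\ell$ and $\ell_*$ agree to four parts in $10^5$.

\subsection{Constraints on the geometry}

Setting $y=0$ in Eq.~(\ref{sandwich}) gives $\omega_2^2\leq\epsilon$. Similarly,
\begin{equation}
L=\frac{\ell_*}{2}\int_0^1\frac{dy}{u}\geq\frac{\ell_*}{2}\int_0^1\frac{dy}{u_\epsilon}=\frac\ell2\ln\frac1\epsilon .
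\end{equation}
This proves Eq.~(\ref{main1}), and $u_\epsilon$ saturates both bounds. With Eqs.~(\ref{mexp}) and (\ref{data}) we find
\begin{equation}
\omega_2<6.2\times10^{-3},\quad L>5.0\,\ell,\quad m_1<0.024/\ell .
\end{equation}
The case left open in Ref.~\cite{Palma}, in which $\sigma$ changes greatly between the branes while $\omega$ does not, is therefore excluded.

The interior of the bulk is constrained too. Since $h>0$, we may use $u$ as a coordinate. Define $q(u)=1-\sigma_1/\sigma$ for $u\geq\omega_2^2$, and $q=1$ for smaller $u$. This function is nonincreasing and takes values in $[0,1]$. Equation~(\ref{slope}) gives $(1-q)\,du=(1-\epsilon)\,dy$, so
\begin{equation}\label{area}
\int_0^1q(u)\,du=\epsilon .
\end{equation}
Monotonicity implies $u\,q(u)\leq\epsilon$. Wherever $\omega^2>\epsilon$ we thus have
\begin{equation}\label{sigmabound}
1\leq\frac{\sigma}{\sigma_1}\leq\frac{1}{1-\epsilon/\omega^2}.
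\end{equation}

Next, integrating $dz=-\ell(1-q)\,du/2u$ gives
\begin{equation}\label{dev}
\ln\frac{e^{-z/\ell}}{\omega}=\frac12\int_{\omega^2}^1q(u)\,\frac{du}{u}.
\end{equation}
A nonincreasing $q$ is a positive superposition of steps $\theta(x-u)$ with $0\leq x\leq1$. Each step contributes $x$ to the integral in Eq.~(\ref{area}). It contributes $\ln(x/\omega^2)$ to the integral in Eq.~(\ref{dev}) if $x>\omega^2$, and nothing otherwise. The ratio of the two contributions is largest at $x_*=\min(1,e\omega^2)$. Hence
\begin{equation}\label{envelope}
0\leq\ln\frac{e^{-z/\ell}}{\omega}\leq
\begin{cases}
\epsilon\ln(1/\omega),&\omega^2\geq1/e,\\[2pt]
\epsilon/(2e\omega^2),&\omega^2\leq1/e .
\end{cases}
\end{equation}

Equations~(\ref{sigmabound}) and (\ref{envelope}) are optimal at each $\omega^2>\epsilon$. The lower bounds are attained by $u_\epsilon$. The upper bounds are approached by smoothing $q=(\epsilon/x)\,\theta(x-u)$, with $x$ just above $\omega^2$ for the first and $x=x_*$ for the second. This profile describes two anti-de Sitter regions joined by a thin wall.

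For example, throughout the region $\omega\geq0.1$, Eq.~(\ref{data}) forces $\sigma$ to be constant to $0.4\%$ and $\omega$ to equal $e^{-z/\ell}$ to $0.07\%$.

\subsection{Short-distance tests}

Equations~(\ref{band}) and (\ref{data}) give
\begin{equation}\label{lab}
0\leq1-F(r)/F_0(r)<5\times10^{-5}
\end{equation}
at every distance, including the crossover to five-dimensional gravity at $r\sim\ell_*$. To this accuracy, the freedom in $\sigma(\phi)$ and in the field-space metric reduces to the single parameter $\ell_*$. A measured force that violated Eq.~(\ref{lab}) for every $\ell_*$ would rule out the whole class.

Laboratory limits on the RS model can therefore supply the overall scale, which no post-Newtonian parameter can fix. As an estimate, Ref.~\cite{Adel} bounds a fractional correction $\beta_3(1\,{\rm mm}/r)^2$ to the potential by $|\beta_3|<1.3\times10^{-4}$ at $68\%$ confidence. Matching this to $2\ell_*^2/3r^2$ gives $\ell\lesssim14\,\mu$m, or $M_5\gtrsim4\times10^8$~GeV, for any BPS model. These two figures are only indicative, since they keep just the leading term of $\Delta_0$ and we have not refitted the data.

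\subsection{Do binary pulsars narrow the bounds?}

Reference~\cite{Palma} also obtains $\alpha_1^2<13.2\langle\alpha^2\rangle$ from pulsar timing. In our variables,
\begin{equation}
\alpha^2=-\frac{u\,\partial_y^2u}{2(\partial_yu)^2},\qquad\langle\alpha^2\rangle=\int_0^1\alpha^2dy .
\end{equation}
Changing $\partial_y^2u$ in a small neighborhood of $y=1$ makes $\alpha_1^2$ as small as we like. It leaves $\epsilon$ fixed and changes $u$ and $\langle\alpha^2\rangle$ arbitrarily little. The profiles that approach our bounds can thus be chosen to obey the pulsar inequality, and imposing it does not tighten any of them.

\subsection{What if the moduli are stabilized?}\label{stab}

Equations~(\ref{Dbounds}) and (\ref{masses}) use only $h'\geq0$. They hold for any brane potentials that admit a flat vacuum, with $\epsilon$ defined by Eq.~(\ref{epsdef}). Only the scalar force changes.

Consider one scalar with $\phi'\neq0$ and two branes. Any such vacuum can be written in the form (\ref{flow}) \cite{DFGK}, with tensions $\lambda_1=\sigma+v_1$ and $\lambda_2=-\sigma+v_2$, where $v_a$ and $\partial_\phi v_a$ vanish in the vacuum. We take $0<\partial_\phi^2v_a<\infty$, which stabilizes the moduli \cite{GW,TM}.

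Appendix~\ref{A3} shows that Eqs.~(\ref{g00}) and (\ref{gij}) then hold with $\epsilon$ replaced by $\epsilon\,Y(r)$, where $Y=\sum_nw_ne^{-\mu_nr}$. Here $\mu_n$ are the scalar masses, and the weights $w_n\geq0$ obey
\begin{equation}\label{rules}
\sum_nw_n=1,\qquad\sum_nw_n\mu_n^2=\bar\mu^2\equiv\frac{\ell_*h'(0)}{\epsilon}\,\partial_\phi^2v_1 .
\end{equation}
The function $e^{-\mu r}$ is convex in $\mu^2$, so Jensen's inequality gives $e^{-\bar\mu r}\leq Y\leq1$. Hence, at all distances,
\begin{equation}\label{stabbound}
\frac43\Delta_\epsilon+\frac\epsilon3e^{-\bar\mu r}\leq\frac{r\,\delta g_{00}}{2G_0M}-1\leq\frac43\Delta_0+\frac\epsilon3 .
\end{equation}

Two consequences follow. First, $\bar\mu$ does not involve $v_2$. If $1/\bar\mu$ is much larger than the solar system, then $Y\simeq1$ there and the constraints on the geometry survive, however stiff the second brane is made. They can be evaded only by detuning our own brane.

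Second, if our brane has nonnegative tension, then $\epsilon\leq1$ and $u\leq1$. Comparison with the flat interval gives $\Delta\geq2/(e^{2\pi r/\ell_*}-1)$. At fixed $M_5$ and $M_{\rm Pl}$, no such warping makes the graviton correction smaller than that of a flat extra dimension, at any distance.

\section{Conclusions}\label{S6}

The squared warp factor of a BPS braneworld is a concave function of the Planck-mass coordinate $y$, and $\gamma$ measures its slope at our brane. The profile is therefore trapped between two RS geometries, and we have shown that the same is true of the graviton masses and of the KK force. This replaces the averaged constraints of Ref.~\cite{Palma} by optimal pointwise ones, for any number of bulk scalars. It also shows that a measurement at solar-system distances determines the shape of the force law at all shorter distances, with a relative error of at most $2(1-\gamma)$.

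The results concern classical gravity at linear order in the sources, and so apply at distances above the 5D cutoff length. They assume that matter couples only to the induced metric and that the branes carry no Einstein-Hilbert term. Relaxing either assumption changes the relation between $\gamma$ and $\epsilon$. It would be interesting to know whether a comparison like Eq.~(\ref{sharp}) extends to the strong fields of compact stars.

\appendix

\section{Properties of the flux}\label{A1}

Consider Eq.~(\ref{flux}) on $[\delta,1]$, with $s>0$, $\Pi(\delta)=0$ and $\Pi(1)=1$. If $u(0)>0$ we take $\delta=0$. The problem is regular, and its solution is smooth in $s$.

We use the following maximum principle. If $-u^3\partial_y^2f+sf\geq0$ and $f\geq0$ at both ends, then $f\geq0$ everywhere. Indeed, the first expression would be negative at a negative interior minimum.

This gives $\Pi\geq0$. For $n\geq1$, the function $\Pi^{(n)}=(-\partial_s)^n\Pi$ vanishes at both ends and obeys
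\begin{equation}
-u^3\partial_y^2\Pi^{(n)}+s\,\Pi^{(n)}=n\,\Pi^{(n-1)} .
\end{equation}
By induction $\Pi^{(n)}\geq0$ for all $n$, so $\Pi$ is completely monotone. Equation~(\ref{flux}) also shows that $\Pi$ is convex in $y$. Hence $\Pi\leq y$ and $0\leq\partial_y\Pi\leq\partial_y\Pi(1)$. Finally, $\Pi>0$ for $y>\delta$, since an interior zero would be a double zero and would force $\Pi\equiv0$.

If $u(0)=0$, let $\delta$ decrease to zero. By the maximum principle the solutions increase, and they stay below $y$. Their limit solves Eq.~(\ref{flux}), and it is the only solution, again by the maximum principle. It is positive and convex, and it is completely monotone as a pointwise limit of completely monotone functions.

\section{The two Randall-Sundrum models}\label{A2}

Equation~(\ref{width}) is trivial unless $0<\epsilon<1$. In that range, use $u\in[\epsilon,1]$ as the coordinate in the geometry $u_\epsilon$. Equation~(\ref{flux}) becomes $u^3\partial_u^2\Pi_\epsilon=\hat s\,\Pi_\epsilon$, with $\hat s=s/(1-\epsilon)^2=p^2\ell^2/4$. The same equation is solved by the one-brane flux evaluated at $\hat s$,
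\begin{equation}\label{Pi0}
\Pi_0(u,\hat s)=\sqrt u\,\frac{K_1(2\sqrt{\hat s/u})}{K_1(2\sqrt{\hat s})}.
\end{equation}
Their Wronskian is constant. Equating its values at $u=1$ and $u=\epsilon$ gives
\begin{equation}\label{wr}
D_\epsilon(s)=\frac{1-\epsilon}{s}\big[\hat sD_0(\hat s)+B\big],\quad B=\Pi_0\,\partial_u\Pi_\epsilon\big|_{u=\epsilon}.
\end{equation}
The factor $\partial_u\Pi_\epsilon$ in $B$ is the limit of $\Pi_\epsilon/(u-\epsilon)$, so it is completely monotone. Hence so is $B/s$. The term $\hat sD_0(\hat s)/s$ is the Laplace transform of $k_0((1-\epsilon)^2t)$. Therefore
\begin{equation}
k_\epsilon(t)\geq(1-\epsilon)\,k_0\big((1-\epsilon)^2t\big)\geq(1-\epsilon)\,k_0(t),
\end{equation}
which is Eq.~(\ref{width}).

To see that the coefficient in Eq.~(\ref{band}) is optimal, transform Eq.~(\ref{wr}) to position space. The potential in the geometry $u_\epsilon$ is
\begin{equation}
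\frac{\delta g_{00}}{2G_NM}=(2\gamma-1)\bigg[\frac{1+\frac43\Delta_0((1-\epsilon)r)}{r}+b(r)\bigg],
\end{equation}
where
\begin{equation}
b(r)=\frac{8}{3\pi}\int_0^\infty dp\,\frac{\sin pr}{pr}\,B .
\end{equation}
Convexity gives $\partial_u\Pi_\epsilon\leq1/(1-\epsilon)$ at $u=\epsilon$. Since $\sqrt x\,e^xK_1(x)$ is decreasing,
\begin{equation}
0\leq B\leq\frac{\epsilon^{3/4}}{1-\epsilon}\,e^{-p\ell(\epsilon^{-1/2}-1)} .
\end{equation}
Thus $b$ and $\partial_rb$ are $o(\epsilon)$ as $\epsilon\to0$ at fixed $r$ and $\ell_*$. It follows that
\begin{equation}
F_\epsilon/F_0=(2\gamma-1)\big[1+\epsilon\,C(r)+o(\epsilon)\big],
\end{equation}
where $C$ comes from the shifted argument of $\Delta_0$ and is $O(\ell_*^2/r^2)$ at large $r$. Taking $\epsilon\to0$ and then $r\to\infty$, the ratio $(1-F_\epsilon/F_0)/(1-\gamma)$ tends to 2.

\section{Scalar sum rules}\label{A3}

We use the longitudinal gauge of Ref.~\cite{TM}. The scalar perturbations are $\delta\phi=\phi'\zeta$ and
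\begin{equation}
ds^2=\Big(1-\frac{4f}{u}\Big)dz^2+(u+2f)\,\eta_{\mu\nu}dx^\mu dx^\nu .
\end{equation}
The momentum constraint and the Gauss constraint (\ref{gauss}) give
\begin{equation}\label{bulk}
f'=-uh'\zeta,\qquad\zeta'+\frac{2f}{u}=-\frac{p^2f}{u^2h'}.
\end{equation}

The part of Eq.~(\ref{junction}) proportional to $p_\mu p_\nu$ displaces $\Sigma_1$ to $z=\xi$, with $\xi=\kappa_5^2T/6p^2$. The second brane is not displaced. The induced scalar perturbation is
\begin{equation}\label{chi2}
\chi=2f(0)-2\xi/\ell ,
\end{equation}
where arguments now denote values of $z$. The scalar junction conditions set $\zeta'+2f/u$ equal to $(\zeta+\xi)\,\partial_\phi^2v_1$ at $z=0$, and to $-\zeta\,\partial_\phi^2v_2$ at $z=L$. Define $c_a=1/(u^2h'\partial_\phi^2v_a)>0$ on each brane. Using Eq.~(\ref{bulk}), the conditions become
\begin{equation}
\zeta(0)=-\xi-c_1p^2f(0),\qquad\zeta(L)=c_2p^2f(L).
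\end{equation}

Multiply the second of Eqs.~(\ref{bulk}) by a test function $\varphi$ and integrate by parts. The result is
\begin{equation}
Q(f,\varphi)+p^2N(f,\varphi)=-\xi\,\varphi(0),
\end{equation}
with
\begin{align}
Q&=\int_0^Ldz\,\Big(\frac{f'\varphi'}{uh'}+\frac{2f\varphi}{u}\Big),\\
N&=\int_0^Ldz\,\frac{f\varphi}{u^2h'}+c_1f\varphi\big|_0+c_2f\varphi\big|_L .
\end{align}
The form $N$ is an inner product on $L^2\oplus\mathbb{R}^2$, whose last two entries hold the boundary values. The form $Q$ is positive and closed on $H^1$, which embeds densely and compactly in that space. There is therefore an $N$-orthonormal basis of modes $f_n$ with eigenvalues $\mu_n^2>0$, and
\begin{equation}\label{fexp}
f(0)=-\xi\sum_n\frac{f_n(0)^2}{p^2+\mu_n^2}.
\end{equation}

At $p^2=0$ and fixed $\xi$, the boundary problem is solved by
\begin{equation}
\zeta=-\xi\,y/u,\qquad f=\xi\,(hy-u/\ell_*),
\end{equation}
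as one checks from $y'=-2u/\ell_*$ and $u'=-2hu$. This is the solution with which Ref.~\cite{TM} recovers Einstein gravity at long distances. It has $f(0)=-\xi\epsilon/\ell_*$. The weights
\begin{equation}
w_n=\frac{\ell_*f_n(0)^2}{\epsilon\,\mu_n^2}
\end{equation}
thus sum to one. Parseval's identity for the vector $(0,1/c_1,0)$ gives $\sum_nf_n(0)^2=1/c_1$, which is the second rule in Eq.~(\ref{rules}).

Finally, Eqs.~(\ref{chi2}) and (\ref{fexp}) combine into
\begin{equation}
\chi=-\frac{\kappa_5^2T}{3\ell_*}\bigg[\frac1{p^2}-\epsilon\sum_n\frac{w_n}{p^2+\mu_n^2}\bigg].
\end{equation}
In the BPS result (\ref{chi}) the bracket is $(1-\epsilon)/p^2$. The tensor part is unchanged, so in position space the only effect of stabilization is to replace $\epsilon$ by $\epsilon\,Y(r)$.

\end{document}
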